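\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf HOW QUONS INTERPOLATE:\\
THE PERMUTATION SYMMETRY OF MANY QUONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A state of $n$ quons has weight in every irreducible representation of the
symmetric group, and the weight moves to the symmetric or antisymmetric
representation as $q\to\pm1$. I determine where this weight lies for large $n$,
allowing $q$ to depend on $n$ in any way. For fixed $q$, I find the exact
limiting distance of the weights from those at $q=0$. The passage to Bose or
Fermi statistics then occurs in three stages. A new family of limit shapes of
the Young diagram appears when $1-|q|$ is of order $n^{-1/2}$. Rows or columns
of macroscopic length appear at order $n^{-1}$. At order $n^{-2}$, only
independent Poisson numbers of single and paired violations remain. I also give
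one formula for the longest row which holds for all $0\le q\le1$. I end with the
meaning of the Ramberg-Snow bound for many electrons.
\end{abstract}

\section{Introduction}
Two quons suffice to pose the problem. The quon algebra and its vacuum
condition are
\begin{equation}
a_ka_l^\dagger-qa_l^\dagger a_k=\delta_{kl},\qquad a_k|0\rangle=0,
\qquad -1\le q\le1 .
\end{equation}
The vectors $a_1^\dagger a_2^\dagger|0\rangle$ and
$a_2^\dagger a_1^\dagger|0\rangle$ have norm one and scalar product $q$. Each is
therefore symmetric with probability $(1+q)/2$ and antisymmetric with
probability $(1-q)/2$. Greenberg \cite{owg} uses these weights to turn an
experiment into a bound on $q$. For more particles, his description of the
interpolation is qualitative: every representation occurs for $|q|<1$, and the
more symmetric ones gain weight as $q\to1$.

For $n$ particles, take $\Psi=a_1^\dagger\cdots a_n^\dagger|0\rangle$. The group
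$S_n$ acts unitarily by permuting the labels, and $(\Psi,\pi\Psi)=q^{i(\pi)}$,
where $i(\pi)$ is the number of inversions \cite{za,bs}. Let
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a Young diagram with $n$ boxes,
with character $\chi_\lambda$, dimension $d_\lambda$ and projector $P_\lambda$.
Its weight is
\begin{equation}
w_\lambda(q)=\|P_\lambda\Psi\|^2
=\frac{d_\lambda}{n!}\sum_{\pi\in S_n}\chi_\lambda(\pi)\,q^{i(\pi)} . \label{w}
\end{equation}
These are the probabilities of the superselection sectors. I regard $\lambda$ as
a random diagram and write $\langle\cdot\rangle_q$ for averages. The length
$\lambda_1$ is the largest number of particles which can occupy one state in the
sector $\lambda$.

Bosons give a single row and fermions a single column. More generally, if
$\lambda'$ is the transposed diagram, then
\begin{equation}
w_\lambda(-q)=w_{\lambda'}(q) . \label{dual}
\end{equation}
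Every statement about rows for $q\ge0$ is thus a statement about columns for
$q\le0$. With $\epsilon=-\log|q|$, the stages of the interpolation for
$n\to\infty$ and $q\ge0$ are as follows.
\begin{center}
\begin{tabular}{lll}
$\epsilon$ fixed & a Gaussian shift of the $q=0$ weights & Result 1\\
$\sqrt n\,\epsilon\to g$ & a limit shape which depends on $g$ & Result 2(b)\\
$n\epsilon\to\gamma$ & rows of lengths $n\alpha_j(\gamma)$ & Result 2(a)\\
$n^2\epsilon\to\zeta$ & one row, with Poisson singles and pairs below it & Result 4
\end{tabular}
\end{center}
Result 2 also covers the ranges between these scales, and Result 3 gives
$\lambda_1$ throughout. Limits of random quantities are in probability unless I
say otherwise.

\section{Earlier Work on the Weights}
Zagier \cite{za} and Bo\.zejko and Speicher \cite{bs} proved strict positivity of
the quon scalar product for $|q|<1$. This gives $w_\lambda>0$, but does not say
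which diagrams are likely. Greenberg and Hilborn \cite{gh} again describe the
many-particle weights qualitatively. The totally symmetric and antisymmetric
states are known explicitly \cite{av}. With $[n]_q=1+q+\cdots+q^{n-1}$, the
symmetric weight is $[1]_q\cdots[n]_q/n!$.

The closest results I know come from outside physics. Hirai \cite{hi} showed
that, for fixed $|q|<1$, the average of $q^{i(\pi)}$ over the conjugates of a
fixed $\pi\ne1$ tends to zero as $n\to\infty$. This limit does not distinguish
different values of $q$. Hultman \cite{hu} expanded the class average of $i(\pi)$
in characters, which amounts to Eq.~(\ref{w}) to first order in $1-q$. Mania,
Ramdas, Wainwright, Jordan and Recht \cite{ma} studied $q^{i(\pi)}$ as the
``Mallows kernel.'' They showed that the nonconstant part of $i(\pi)$ lies in the
representations $(n-1,1)$ and $(n-2,1,1)$. Section 5 starts from this
decomposition.

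The method of finding the shape of a diagram from its characters is due to
Vershik and Kerov \cite{vk}, Biane \cite{bi}, and Ivanov and Olshanski
\cite{io}. F\'eray and M\'eliot \cite{fm} applied it to the $q$-Plancherel
measure of the Hecke algebra, which is a different measure from Eq.~(\ref{w}).
To my knowledge, the large-$n$ distribution of the quon weights has not been
found before. The main new steps are the comparison in Sec.~3.2 and the
coupling in Sec.~5.

\section{The Weights at Fixed $q$}
\subsection{\it The $q=0$ case}
Here $w_\lambda(0)=d_\lambda^2/n!$ is the Plancherel measure. I collect the four
published facts about characters which I shall use.

Let $\mu$ be a partition of $s$ with $\ell$ parts, $m_j$ of them equal to $j$.
Put $z_\mu=\prod_jj^{m_j}m_j!$, $W(\mu)=s+\ell$ and
$(n)_s=n(n-1)\cdots(n-s+1)$. Define
\begin{equation}
\Sigma_\mu(\lambda)=(n)_s\,\chi_\lambda(\mu\cup1^{n-s})/d_\lambda ,
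\end{equation}
with $\Sigma_\mu=0$ for $s>n$.

First, if $\mu$ and $\rho$ have no parts equal to one, orthogonality of
characters gives
\begin{equation}
\langle\Sigma_\mu\Sigma_\rho\rangle_0=\delta_{\mu\rho}\,z_\mu\,(n)_s .
\label{orth}
\end{equation}
Second, the central limit theorem of Kerov and Hora \cite[Sec.~6]{io} states that
at $q=0$, jointly in distribution for $k=1,2,\dots$,
\begin{equation}
\Sigma_{(2^k)}/(\sqrt2\,n)^k\to{\rm He}_k(\xi). \label{clt}
\end{equation}
Here $\xi$ is a standard Gaussian variable and
$\sum_k{\rm He}_k(\xi)y^k/k!=e^{y\xi-y^2/2}$.

The other two facts are identities, valid for every $\lambda$. By
\cite[Sec.~4]{io},
\begin{equation}
\Sigma_\mu^2=\Sigma_{\mu\cup\mu}+\sum_{W(\rho)\le2W(\mu)-2}C_{\mu\rho}\Sigma_\rho ,
\label{prod}
\end{equation}
with coefficients independent of $n$. (No term has $W(\rho)=2W(\mu)-1$, because
$W$ modulo 2 is the parity of the permutation.)

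Finally, let $c(\square)$ be the content of a box, its column number minus its
row number, and let $\varsigma(x)=2\sinh(x/2)$. Lascoux and Thibon
\cite[Sec.~4]{lt} proved that
\begin{equation}
\varsigma(x)^2\sum_{\square\in\lambda}e^{xc(\square)}
=\sum_{s\ge1}\frac{\varsigma(x)^s}{s!}\sum_{|\mu|=s}
\frac{\prod_i\varsigma(\mu_ix)}{z_\mu}\,\Sigma_\mu(\lambda). \label{lt}
\end{equation}

\subsection{\it A comparison for general $q$}
For $0\le q\le1$, let $A$ be the $n\times n$ matrix $A_{jk}=q^{|j-k|}$ of Kac,
Murdock and Szeg\H{o} \cite{kms}. Its eigenvalues
$\kappa_1\ge\cdots\ge\kappa_n\ge0$ add up to $n$. Put
\begin{equation}
t_j={\rm tr}\,A^j,\qquad t_\mu=\prod_it_{\mu_i},\qquad
T(z)=\sum_{j\ge1}t_jz^j=\sum_j\frac{z\kappa_j}{1-z\kappa_j}.
\end{equation}
I show the parameter of these quantities only when it is not $q$. The averages
$S_\mu=\langle\Sigma_\mu\rangle_q$ obey
\begin{align}
&|S_\mu|\le t_\mu(\sqrt{|q|}), && -1\le q\le1, \label{crude}\\
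&\Big(1-\frac{s^2}{[n]_{q^2}}\Big)t_\mu\le S_\mu\le q^{-s^2/2}\,t_\mu, &&0<q\le1.
\label{fine}
\end{align}
Thus, under exchanges of a few particles, quons with $q$ near one act like
bosons which carry an unobserved label with density matrix $A/n$.

To prove these bounds, fix $\sigma\in S_s$ of cycle type $\mu$. For distinct
$x_1,\dots,x_s$ in $\{1,\dots,n\}$, let $\pi_x$ send $x_r$ to $x_{\sigma(r)}$ and
fix the other points. The sum of the $\pi_x$ is central, with eigenvalue
$\Sigma_\mu(\lambda)$. Hence
\begin{equation}
S_\mu=\sum_{x\ {\rm distinct}}q^{i(\pi_x)},\qquad
t_\mu=\sum_{{\rm all}\ x}\ \prod_rq^{|x_r-x_{\sigma(r)}|}. \label{sums}
\end{equation}
Let $D(\pi)=\sum_j|j-\pi(j)|$. The inequality $D/2\le i\le D$ of Diaconis and
Graham \cite{dg} gives Eq.~(\ref{crude}).

A fixed point of $\pi$ is inverted with $j$ exactly when it lies strictly between
$j$ and $\pi(j)$. Let $\bar\pi$ be the permutation of the moved points,
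renumbered consecutively. It follows that
\[
D(\pi)-i(\pi)=D(\bar\pi)-i(\bar\pi)\le i(\bar\pi)\le s^2/2 ,
\]
which gives the upper bound in Eq.~(\ref{fine}).

For the lower bound, use $i\le D$ and normalize the terms of $t_\mu$ to a
probability distribution on $x$. It suffices to show that two given coordinates
coincide with probability at most $1/[n]_{q^2}$. Condition on all coordinates
except $x_r$. If $\sigma(r)=r$, then $x_r$ is uniform. Otherwise the value $y$ has
weight $q^{|y-b|+|y-b'|}$, where $b,b'$ are the neighbors of $x_r$ in its cycle.
This weight lies between $q^{|b-b'|+2|y-b|}$ and $q^{|b-b'|}$. Since
$\sum_yq^{2|y-b|}\ge[n]_{q^2}$, no value has probability above $1/[n]_{q^2}$, as
required.

I also need bounds on the $\kappa_j$. The row sums of $A$ lie between $[n]_q$ and
$2[n]_q$, and $[n]_{\sqrt q}\le2[n]_q$. Therefore
\begin{equation}
[n]_q\le\kappa_1\le2[n]_q,\qquad \kappa_1(\sqrt q)\le4\kappa_1,\qquad
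t_j\le n\kappa_1^{j-1}. \label{k1}
\end{equation}
For $0<q<1$ one has $(1-q^2)A^{-1}=(1-q)^2+q{\cal L}$. Here ${\cal L}$ is the
tridiagonal matrix with rows $(-1,2,-1)$, except that its first and last
diagonal entries are $2-q$. Replacing these two entries by 1 gives the
eigenvalues $4\sin^2((j-1)\pi/2n)$, and replacing them by 2 gives
$4\sin^2(j\pi/(2n+2))$. By the minimax principle,
\begin{equation}
F\Big(\frac{j\pi}{n}\Big)\le\kappa_j\le F\Big(\frac{(j-1)\pi}{n}\Big),\qquad
F(\theta)=\frac{1-q^2}{(1-q)^2+4q\sin^2(\theta/2)}. \label{kj}
\end{equation}
For $q=1$ the eigenvalues are $n,0,\dots,0$.

\subsection{\it Fixed $q$ in the interval $-1<q<1$}
The total variation distance between two sets of weights is
$d(w,w')=\frac12\sum_\lambda|w_\lambda-w'_\lambda|$. Let $\tilde w_\lambda(p)$ be
the fraction of the dimension of $({\mathbb C}^p)^{\otimes n}$ which has symmetry
$\lambda$. These are the weights for bosons with an unobserved label which takes
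$p$ equally likely values. Put $\vartheta(q)=q/(1-q^2)$.

\medskip\noindent{\bf Result 1.} {\it
(a) For fixed $q,q'$ in $(-1,1)$,
\begin{equation}
d\big(w(q),w(q')\big)\to{\rm erf}\Big(\tfrac12|\vartheta(q)-\vartheta(q')|\Big).
\label{erf}
\end{equation}
(b) For fixed $0<q<1$ and integers $p\sim n(1-q^2)/2q$, one has
$d(w(q),\tilde w(p))\to0$. In particular, $(\lambda_1-2\sqrt n)/n^{1/6}$
converges to the GUE Tracy-Widom distribution.

\noindent(c) If $|q|\to1$ as $n\to\infty$, however slowly, then
$d(w(q),w(0))\to1$.}

\medskip
To see this, group the terms of Eq.~(\ref{w}) by class:
\begin{equation}
R_q(\lambda)\equiv\frac{w_\lambda(q)}{w_\lambda(0)}
=\sum_\mu\frac{S_\mu\,\Sigma_\mu(\lambda)}{z_\mu\,(n)_s}. \label{R}
\end{equation}
The sum is over $\mu$ with $s\le n$ and no part equal to one, including the empty
partition. By Eq.~(\ref{orth}) the terms are orthogonal under $w(0)$.
Equations (\ref{crude}) and (\ref{k1}) give $|S_\mu|\le n^\ell M^{s-\ell}$, with
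$M=2/(1-\sqrt{|q|})$. Since $(n)_s\ge(n/e)^s$, the squared norm of a term is
\begin{equation}
\frac{S_\mu^2}{z_\mu(n)_s}\le\frac1{z_\mu}\prod_i(eM^2)^{\mu_i}n^{2-\mu_i}.
\label{dom}
\end{equation}
The right side does not increase with $n$. Its sum over $\mu$ is
$\exp\sum_{j\ge2}(eM^2)^jn^{2-j}/j$, which is finite for $n>eM^2$. Thus the series
(\ref{R}) converges in mean square uniformly in large $n$. The sum of the terms
having a part larger than 2 tends to zero in mean square.

For $\mu=(2^k)$, the permutation $\pi_x$ consists of $k$ transpositions, over
distances $l_1,\dots,l_k$. If the $k$ intervals they span are disjoint, then
$i(\pi_x)=\sum_r(2l_r-1)$. In all cases $|q|^{i(\pi_x)}\le\prod_r|q|^{l_r}$, so
configurations with overlapping intervals contribute $O(n^{k-1})$. The same is
true of the product weights $\prod_rq^{2l_r-1}$. Therefore
\begin{equation}
n^{-k}S_{(2^k)}\to\Big(2\sum_{l\ge1}q^{2l-1}\Big)^k=(2\vartheta)^k. \label{2k}
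\end{equation}
Equations (\ref{clt}) and (\ref{R}) now give
$R_q\to\exp(\sqrt2\,\vartheta\xi-\vartheta^2)$ in distribution under $w(0)$,
jointly for $q$ and $q'$. The second moments are bounded. Hence
$\frac12\langle|R_q-R_{q'}|\rangle_0$ tends to the distance between two Gaussians
of variance one with means $\sqrt2\,\vartheta(q)$ and $\sqrt2\,\vartheta(q')$.
This is Eq.~(\ref{erf}).

For $\tilde w(p)$, Eq.~(\ref{R}) holds with $(n)_sp^{\ell-s}$ in place of $S_\mu$.
These numbers obey Eq.~(\ref{dom}) for a suitable $M$, and they have the same
limits (\ref{2k}). By dominated convergence, the difference of the two series
tends to zero in mean square, so $d(w(q),\tilde w(p))\to0$. Johansson
\cite[Theorem 1.7]{jo} proved that under $\tilde w(p)$, in a range which includes
$p$ proportional to $n$, the variable
\[
(\lambda_1-n/p-2\sqrt n)\big/\big((1+\sqrt n/p)^{2/3}n^{1/6}\big)
\]
has the Tracy-Widom limit. This proves (b).

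For (c), Eq.~(\ref{dual}) allows us to take $q\to1$. Then
$t_2\ge n[n]_{q^2}\gg n$ and $t_3\le nt_2$. Since
$\Sigma_{(2)}^2=\Sigma_{(2,2)}+4\Sigma_{(3)}+2n(n-1)$, Eq.~(\ref{fine}) gives
$\Sigma_{(2)}/t_2\to1$ under $w(q)$. By Eq.~(\ref{orth}), the same variable tends
to zero under $w(0)$.

\section{The Approach to Bose and Fermi Statistics}
In this section $q=q_n$ is any sequence in $[0,1]$. On passing to a
subsequence, $\sqrt n\,\epsilon$ has a limit in $[0,\infty]$, so the following
two cases are exhaustive.

\subsection{\it The shape of the diagram}
Let $h(j)$ be the number of boxes of content $j$. These lengths of the diagonals
determine $\lambda$. I write $[u^0]$ for the constant term of a Laurent series.

\medskip\noindent{\bf Result 2.} {\it
(a) If $\sqrt n\,\epsilon\to0$, the rows follow the eigenvalues of $A$:
\begin{equation}
\frac1n\sum_j|\lambda_j-\kappa_j|\to0. \label{rows}
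\end{equation}
(b) If $\sqrt n\,\epsilon\to g$, with $0<g\le\infty$, then
$\max_j|n^{-1/2}h(j)-f_g(j/\sqrt n)|\to0$. Here $f_g$ is the continuous
probability density of compact support with moments
\begin{equation}
\int y^kf_g(y)\,dy=\frac{[u^0]\,K_g(u)^{k+2}}{(k+1)(k+2)},\qquad
K_g(u)=\frac1u+\frac{u}{\sqrt{1-2u/g}} . \label{shape}
\end{equation}}

The mean of $f_g$ is $1/2g$, so these shapes are all different. The case
$g=\infty$ includes $q=0$, and is the familiar Plancherel shape. For
$n^{-1}\ll\epsilon\ll n^{-1/2}$, Eqs.~(\ref{kj}) and (\ref{rows}) give the rows the
Lorentzian profile $2\epsilon/(\epsilon^2+\pi^2j^2/n^2)$.

If $n\epsilon\to\gamma\in(0,\infty)$, then $A/n$, viewed as an operator on step
functions, converges in Hilbert-Schmidt norm to the kernel $e^{-\gamma|x-y|}$ on
$[0,1]$. The inverse of this kernel is $(\gamma^2-d^2/dx^2)/2\gamma$, with
$\phi'(0)=\gamma\phi(0)$ and $\phi'(1)=-\gamma\phi(1)$. Thus Eq.~(\ref{rows}) gives
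\begin{equation}
\frac{\lambda_j}{n}\to\alpha_j(\gamma)=\frac{2\gamma}{\gamma^2+\omega_j^2},\qquad
\omega_j=(j-1)\pi+2\arctan\frac{\gamma}{\omega_j},\quad\omega_j>0. \label{thoma}
\end{equation}

Both parts of Result 2 follow from one estimate. Put $L=\sqrt n+\kappa_1$. For
each fixed $k$, in mean square,
\begin{equation}
\sum_{\square\in\lambda}c(\square)^k
=\frac{[z^0]\,\big(z^{-1}+T(z)\big)^{k+2}}{(k+1)(k+2)}+o(nL^k). \label{mom}
\end{equation}
To prove it, fix $\mu$ and write $W=W(\mu)$. By Eqs.~(\ref{crude}) and (\ref{k1}),
both $S_\mu$ and $t_\mu$ are $O(n^\ell L^{s-\ell})$. Since $n\le L^2$, this is
$O(nL^{W-2})$. Moreover,
\begin{equation}
S_\mu=t_\mu+o(n^\ell L^{s-\ell}). \label{approx}
\end{equation}
Along a subsequence with $q\to1$, this follows from Eq.~(\ref{fine}). Along one
with $q$ bounded away from 1, both $S_\mu$ and $t_\mu$ are $O(n^\ell)$. That
suffices unless $\mu=(1^s)$, in which case they equal $(n)_s$ and $n^s$.

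Now apply Eq.~(\ref{approx}) to $\mu$ and to $\mu\cup\mu$. The remaining terms of
Eq.~(\ref{prod}) have average $O(nL^{2W-4})$. Therefore
\[
\langle(\Sigma_\mu-t_\mu)^2\rangle_q=o(n^2L^{2W-4}).
\]
Expanding Eq.~(\ref{lt}) in powers of $x$ gives
\[
\sum_\square c(\square)^k=k!\sum_{W(\mu)=k+2}\frac{\Sigma_\mu}{s!\,\prod_jm_j!}
+\sum_{W(\mu)\le k}C_{k\mu}\Sigma_\mu ,
\]
with constants $C_{k\mu}$ independent of $n$. The last sum is $O(nL^{k-2})$ in
mean square. Replacing $\Sigma_\mu$ by $t_\mu$ in the first sum and using the
multinomial theorem gives Eq.~(\ref{mom}).

In what follows I pass to subsequences along which all the normalized errors in
Eq.~(\ref{mom}) tend to zero almost surely. This is enough to prove convergence
in probability.

Consider (b). For $g<\infty$, Eq.~(\ref{kj}) gives
$t_j=(n/\pi)\int_0^\pi F^jd\theta+O(\epsilon^{-j})$. Put $\theta=\epsilon\omega$.
Dominated convergence gives
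\begin{equation}
\frac{t_j}{n^{(j+1)/2}}\to\frac{g^{1-j}}{\pi}\int_0^\infty
\Big(\frac2{1+\omega^2}\Big)^jd\omega=\binom{2j-2}{j-1}(2g)^{1-j}. \label{tj}
\end{equation}
For $g=\infty$, Eq.~(\ref{k1}) shows that the limit is $\delta_{j1}$. In both cases
the limit is the coefficient of $u^j$ in $K_g$. With $z=u/\sqrt n$,
Eq.~(\ref{mom}) says that the distribution of $c(\square)/\sqrt n$ over the boxes
has the limiting moments (\ref{shape}).

These moments grow at most exponentially. They therefore determine a measure of
compact support, to which the distribution converges weakly. Since
$|h(j+1)-h(j)|\le1$, the linear interpolations of $n^{-1/2}h(\sqrt n\,y)$ are
probability densities with Lipschitz constant one. Weak convergence of such
densities is uniform convergence to a Lipschitz density. This proves (b).

In case (a), $L\sim\kappa_1\gg\sqrt n$, and Eq.~(\ref{mom}) reduces to
\[
\sum_\square c(\square)^k=\frac{t_{k+1}}{k+1}+o(nL^k).
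\]
Thus the moments of $c(\square)/L$ agree asymptotically with those of the
nonincreasing probability density
\[
\psi_n(y)=(L/n)\,\#\{j:\kappa_j>Ly\},\qquad y>0,
\]
which is supported in $[0,1]$. Equation (\ref{kj}) gives
$\kappa_{j+1}\le\epsilon n^2/j^2$ for large $n$, and $L\epsilon=O(1)$. Hence
\[
\int_0^\delta\psi_n\,dy=\frac1n\sum_j\min(\kappa_j,\delta L)
\le\frac{\delta L}n+2\sqrt{\delta L\epsilon}=O(\sqrt\delta).
\]
By Helly's theorem, along a further subsequence $\psi_n$ converges in $L^1$ to a
probability density $\psi$. The distribution of $c(\square)/L$ then converges
weakly to $\psi(y)dy$.

Put $\lambda_j^+=\max(\lambda_j-j+1,0)$ and
$\phi_n(y)=(L/n)\#\{j:\lambda_j^+>Ly\}$ for $y>0$. This is the nonnegative part of
the content distribution, with each atom spread over an interval of length
$1/L$. It too converges weakly to $\psi$, and its mass tends to one. Since it is
nonincreasing, it converges almost everywhere, and hence in $L^1$ by Scheff\'e's
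lemma. Thus
\[
\frac1n\sum_j|\lambda_j^+-\kappa_j|=\int_0^\infty|\phi_n-\psi_n|\,dy\to0 .
\]
Finally, $\lambda_j\ge\lambda_j^+$ and $\sum\lambda_j=\sum\kappa_j=n$, so
$\sum_j(\lambda_j-\lambda_j^+)=o(n)$. This proves Eq.~(\ref{rows}).

\subsection{\it The longest row}
A limit shape does not exclude a single exceptionally long row, so $\lambda_1$
needs its own argument.

\medskip\noindent{\bf Result 3.} {\it For every sequence $q_n$ in $[0,1]$,
\begin{equation}
\frac{\lambda_1}{\Lambda}\to1,\qquad
\Lambda=\min_{0<z<1/\kappa_1}\Big(\frac1z+{\rm tr}\,\frac{zA}{1-zA}\Big).
\label{edge}
\end{equation}
In particular,}
\begin{equation}
\lambda_1\sim\begin{cases}
2\sqrt n, & \epsilon\gg n^{-1/2},\\
\sqrt n\,\min_{0<u<g/2}K_g(u), & \sqrt n\,\epsilon\to g,\\
2/\epsilon, & n^{-1}\ll\epsilon\ll n^{-1/2},\\
n\,\alpha_1(\gamma), & n\epsilon\to\gamma,\\
n, & \epsilon\ll n^{-1}.
\end{cases}
\end{equation}

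I prove the upper bound first. Note that
$\Lambda\ge\max(2\sqrt n,\kappa_1)\ge L/2$. In Eq.~(\ref{lt}) take
$x=(\log n)^2/L$, which tends to zero. All the coefficients are then positive.

Suppose that $S_\mu\le C\,t_\mu(q')$ for all $\mu$ of size $s$. We have
$\varsigma(y)\le ye^{y/2}$ for $y>0$, and
\[
\sum_\mu z_\mu^{-1}\prod_i\big(\mu_ix\,t_{\mu_i}z^{\mu_i}\big)=e^{xT(z)} .
\]
The average of the $s$th term of Eq.~(\ref{lt}) is therefore at most
\begin{equation}
C\,\frac{(xe^x/z)^s}{s!}\,e^{xT(z;q')},\qquad 0<z<1/\kappa_1(q'). \label{term}
\end{equation}

If $\epsilon>n^{-1/4}$, use Eq.~(\ref{crude}), with $C=1$, $q'=\sqrt q$ and
$z=n^{-1/2}$. Since $\kappa_1(q')=O(n^{1/4})$, the sum over $s$ is at most
$\exp((2+o(1))x\sqrt n)$.

If $\epsilon\le n^{-1/4}$, divide the sum at $s_0=50(\log n)^2$. For $s\le s_0$ and
large $n$, Eq.~(\ref{fine}) allows $C=2$ and $q'=q$. With the minimizing $z$, these
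terms add up to at most $2\exp(xe^x\Lambda)$. For $s>s_0$, take $C=1$, $q'=\sqrt q$
and $z=1/(8L)$. Equation (\ref{k1}) gives $T(z;q')\le2nz\le L/4$. Since
$s!\ge(s/e)^s$, the bound (\ref{term}) is at most $2^{-s}e^{(\log n)^2/4}$ for large
$n$. These terms add up to less than one.

In either case, the average of the left side of Eq.~(\ref{lt}) is at most
$3e^{(1+o(1))x\Lambda}$. That side is at least $x^2e^{x(\lambda_1-1)}$. For fixed
$\eta>0$, Markov's inequality gives
\[
{\rm Prob}\big(\lambda_1-1\ge(1+\eta)\Lambda\big)
\le3x^{-2}e^{-(\eta-o(1))x\Lambda}\to0,
\]
because $x\Lambda\ge\frac12(\log n)^2$ and $x^{-2}\le4n^2$.

For the lower bound, suppose first that $\sqrt n\,\epsilon\to0$. The choice
$z=(1-\eta)/\kappa_1$ gives $\Lambda\le\kappa_1/(1-\eta)+n/(\eta\kappa_1)$, so
$\Lambda\sim\kappa_1$. If $n\epsilon$ is bounded, then $\kappa_1$ is of order $n$,
and Eq.~(\ref{rows}) gives $\lambda_1\sim\kappa_1$. If $n\epsilon\to\infty$, use
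$F(\theta)\ge F(0)/(1+\theta^2/\epsilon^2)$. This gives $\kappa_1\sim2/\epsilon$, and
$\kappa_j\ge(1-\eta)\kappa_1$ for $j\le\sqrt\eta\,n\epsilon/\pi$. On the event
$\lambda_1\le(1-2\eta)\kappa_1$, the sum $\sum_j|\lambda_j-\kappa_j|$ is then at least
a fixed multiple of $n$. By Eq.~(\ref{rows}) the probability of this event tends
to zero.

Now suppose that $\sqrt n\,\epsilon\to g>0$, and put $y_g=\min_{0<u<g/2}K_g(u)$.
Since $t_j\le nF(0)^{j-1}$ and $F(0)/\sqrt n\to2/g$, the limits (\ref{tj}) may be
summed against $u^j$ for $u<g/2$. Hence $\Lambda\le(y_g+o(1))\sqrt n$. Let
$\beta>0$ be the right end of the support of $f_g$. Result 2 gives
$\lambda_1\ge(\beta-o(1))\sqrt n$, so it remains to show that $\beta\ge y_g$.

The function
\[
G(y)=y^{-1}\exp\int f_g(y')(y-y')^{-2}dy'
\]
is positive and analytic for $y>\beta$. For large $y$, Eq.~(\ref{shape}) gives
$\log(yG)=\sum_{k\ge2}y^{-k}[u^0]K_g^k/k$. By Lagrange inversion, this says that
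$K_g(G(y))=y$. As $y$ decreases, the identity persists by analyticity while
$G<g/2$. The function $G$ cannot reach $g/2$, since $K_g$ diverges there. Thus
every $y>\beta$ is a value of $K_g$ on $(0,g/2)$, and $\beta\ge y_g$.

\section{Small Violations of Statistics}
For $n\epsilon\to0$, almost all boxes lie in the first row. The rest of the
diagram, $\nu=(\lambda_2,\lambda_3,\dots)$, measures the violation of Bose
statistics. Let $X$ and $Y$ be independent Poisson variables with means
\begin{equation}
\bar X=\frac{\epsilon(n^2-1)}6,\qquad \bar Y=\frac{\epsilon(n-1)(n-2)}{12}.
\label{means}
\end{equation}
Put $\bar m=\bar X+2\bar Y\le\epsilon n^2/3$ and $\delta=6\bar m(\bar m+2)/(n-2)$.

\medskip\noindent{\bf Result 4.} {\it
Let $0<q\le1$ and $n\ge26$. One can realize $\lambda$, $X$ and $Y$ on one
probability space so that $X+2Y-(n-\lambda_1)$ is nonnegative and has mean at most
$\delta$. Except with probability at most $\delta$,
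\begin{equation}
\lambda_2-\lambda_3+\lambda_4-\cdots=X,\qquad\lambda_3+\lambda_5+\lambda_7+\cdots=Y.
\label{XY}
\end{equation}
If $n^2\epsilon\to\zeta<\infty$, then for each fixed diagram $\nu$ with $k$ odd
columns and $k+2l$ boxes,
\begin{equation}
w_{(n-|\nu|,\nu)}\to e^{-\zeta/4}\,\frac{(\zeta/6)^k}{k!}\,\frac{(\zeta/12)^l}{l!}\,
\big\|Q_\nu(U^{\otimes k}\otimes V^{\otimes l})\big\|^2. \label{limit}
\end{equation}
Here $Q_\nu$ projects $L^2([0,1]^{k+2l})$ onto functions of symmetry $\nu$, and}
\[
U(x)=\sqrt3\,(2x-1),\qquad V(x,y)=\sqrt3\,\big({\rm sgn}(y-x)-2(y-x)\big).
\]

The error $\delta$ tends to zero for $\epsilon\ll n^{-3/2}$. Also
$\delta=o(\bar m)$ for $\epsilon\ll n^{-1}$. Hence $n-\lambda_1\sim\epsilon n^2/3$ in
the whole range $n^{-2}\ll\epsilon\ll n^{-1}$.

The proof begins with an exact representation of the weights. Regard
$B_{jk}={\rm sgn}(k-j)$ as a tensor in ${\mathbb R}^n\otimes{\mathbb R}^n$. Then
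$\|B-\pi B\|^2=8\,i(\pi)$. Write $B=B'+B''$, with $B'_{jk}=2(k-j)/n$. The tensor
$B''$ is antisymmetric and its rows add up to zero. It therefore lies in the
representation $(n-2,1,1)$ and is orthogonal to every $\pi B'$. Direct summation
gives
\[
\|B'\|^2=\tfrac23(n^2-1),\qquad\|B''\|^2=\tfrac13(n-1)(n-2).
\]
Let $v=B''/\|B''\|$. Let $u$ be the unit vector with $u_j$ proportional to
$j-(n+1)/2$; it lies in the representation $(n-1,1)$. Since
$(B',\pi B')=\|B'\|^2(u,\pi u)$,
\begin{equation}
q^{i(\pi)}=\exp\big[-\bar X\,(1-(u,\pi u))-\bar Y\,(1-(v,\pi v))\big].
\end{equation}
This is the Poisson average of $(\Phi,\pi\Phi)$, where
\[
\Phi=u^{\otimes X}\otimes v^{\otimes Y}\in({\mathbb R}^n)^{\otimes m},\qquad m=X+2Y.
\]
Thus we can generate $\lambda$ by drawing $X$ and $Y$, and then choosing $\lambda$
with probability $\|P_\lambda\Phi\|^2$.

Fix $X$ and $Y$, and put $r=n-\lambda_1$. Each basis tensor involves at most $m$
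labels and is fixed by all permutations of the others. By Pieri's rule,
$r\le m$.

To show that equality usually holds, consider $\Delta=\sum_\tau(1-\tau)$, summed
over all transpositions. Its eigenvalue on $\lambda$ is
$\binom n2-\sum_\square c(\square)$. The contents in the first row add up to
$\binom{n-r}2$, and the others add up to at least $-\binom{r+1}2$. The eigenvalue
is therefore at most $nr$, with equality for hook diagrams. Put
\[
y_\tau=X\,(1-(u,\tau u))+Y\,(1-(v,\tau v)).
\]
The hook cases give $\sum_\tau y_\tau=nm$.

For $\tau=(j\,k)$ we have $1-(u,\tau u)=(u_j-u_k)^2\le12/n$. The transposition
changes at most $4n-6$ entries of $B''$, and all entries have modulus at most one.
Hence $1-(v,\tau v)=\frac12\|v-\tau v\|^2\le24/(n-2)$. For $n\ge26$ both quantities
lie in $[0,1]$, and $y_\tau\le12m/(n-2)$. Bonferroni's inequality now gives
\[
(\Phi,\Delta\Phi)=\sum_\tau\big(1-(u,\tau u)^X(v,\tau v)^Y\big)
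\ge\sum_\tau\Big(y_\tau-\frac{y_\tau^2}2\Big)\ge nm\Big(1-\frac{6m}{n-2}\Big).
\]
So the conditional mean of $m-r$ is at most $6m^2/(n-2)$. The mean of $m^2$ is at
most $\bar m^2+2\bar m$. The mean of $m-r$, and hence also the probability that
$r\ne m$, is at most $\delta$.

It remains to identify $\nu$ when $r=m$. The representation $(n-m,\nu)$ can occur
only in the span of basis tensors with $m$ distinct labels. Let $S_m$ permute the
tensor factors, with projectors $Q_\rho$. Under $S_n\times S_m$ this span is
\[
\bigoplus_{|\rho|=m}{\rm Ind}_{S_m\times S_{n-m}}^{S_n}([\rho]\otimes1)\otimes[\rho].
\]
By Pieri's rule, $(n-m,\nu)$ occurs only in the term $\rho=\nu$. Therefore
$P_{(n-m,\nu)}\le Q_\nu$. Summing over $\nu$ shows that, conditionally on $X$ and
$Y$,
\begin{equation}
0\le\|Q_\nu\Phi\|^2-\|P_{(n-m,\nu)}\Phi\|^2\le{\rm Prob}(r\ne m). \label{PQ}
\end{equation}

Now $\Phi$ lies in ${\rm Sym}^X({\mathbb R}^n)\otimes
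{\rm Sym}^Y(\wedge^2{\mathbb R}^n)$. By Littlewood's identity
\cite[I.5, Example 7]{mac}, this space contains only symmetry types with exactly
$X$ odd columns. The number of odd columns of $\nu$ is $\nu_1-\nu_2+\nu_3-\cdots$,
and $|\nu|=X+2Y$. This proves Eq.~(\ref{XY}).

Finally, for fixed $X$, $Y$ and $\sigma\in S_m$, the scalar product
$(\Phi,\sigma\Phi)$ is, up to a factor tending to one, a Riemann sum for the same
scalar product formed from $U$ and $V$. Equation (\ref{limit}) follows from
Eq.~(\ref{PQ}) and $\delta\to0$.

\section{Experiments}
For electrons $q$ is near $-1$, so rows and columns are exchanged. The
Ramberg-Snow experiment \cite{rs}, as interpreted in \cite{owg}, gives
$(1+q)/2\le1.7\times10^{-26}$. I use $\epsilon=3.4\times10^{-26}$ as an
illustration.

By Result 4, the probability of total antisymmetry is close to
$e^{-\epsilon n^2/4}$, which falls to $1/e$ at $n\approx10^{13}$. The two-electron
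bound thus does not force a macroscopic state of the form $\Psi$ to be
antisymmetric. It does limit the mean fraction of boxes outside the first column
to $\epsilon n/3$, which is below one percent for $n=6\times10^{23}$.

The violations are not confined to double occupancy. For every
$0<\zeta<\infty$, Eq.~(\ref{limit}) gives
\begin{equation}
w_{(3,1^{n-3})}\big/w_{(2,1^{n-2})}\to\tfrac12 .
\end{equation}
The first of these sectors allows three electrons in one state. It is half as
likely as the simplest sector which allows two.

Away from the endpoints, large $n$ gives only a bounded advantage. The limit in
Eq.~(\ref{erf}) is less than one. A single measurement of the symmetry type
therefore cannot distinguish two fixed values of $q$ with vanishing error,
however many particles are used.

These statements concern the idealized state $\Psi$. They do not by themselves
give a new experimental bound on $q$.

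\section{Summary}
For many particles, the quon interpolation is concentrated near $q=\pm1$. At
fixed $q$ the diagram has the same shape as at $q=0$, and the weights differ by a
Gaussian shift proportional to $q/(1-q^2)$. The shape changes when $1-|q|$ is of
order $n^{-1/2}$, and rows or columns become macroscopic at order $n^{-1}$. Exact
Bose or Fermi symmetry is recovered only when $1-|q|\ll n^{-2}$. Equation
(\ref{edge}) gives the longest row for $q\ge0$, and the longest column for
$q\le0$, through all these stages. I have not determined the opposite extreme,
the longest column of nearly Bose quons, in the range
$n^{-2}\ll\epsilon\lesssim n^{-1/2}$.

\end{document}
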